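\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\repname}{}
\newtheorem*{rep}{\repname}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ques}[equation]{Question}
\newtheorem{prob}[equation]{Problem}
\newcommand{\stateThm}[2]{\expandafter\gdef\csname txt#1\endcsname{#2}\begin{thm}\label{th:#1}#2\end{thm}}
\newcommand{\restateThm}[1]{\renewcommand{\repname}{Theorem~\ref{th:#1}}\begin{rep}\csname txt#1\endcsname\end{rep}}

\title{Off-Diagonal Commonality of Odd Cycle Trees\\ and $K_4$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pair $(H_1,H_2)$ of graphs is \emph{$(p,1-p)$-common} if a certain weighted count of red copies of $H_1$ and blue copies of $H_2$ in a large complete graph is asymptotically smallest when each edge is independently red with probability $p$. Behague, Morrison and Noel established this property for graphs glued together from copies of an odd cycle, under restrictions on how the cycles overlap. We show that every tree-like gluing works. We then determine which graphs belong to a $(p,1-p)$-common pair for some $p$: they are exactly the $K_4$-free graphs, as the same authors conjectured. Our method also shows that each $K_4$-free graph becomes common, and each triangle-free graph becomes strongly common, when a large complete bipartite graph is attached at one vertex. In particular, there are connected strongly common graphs of arbitrarily large chromatic number. Finally, we disprove the conjecture that a common pair must contain a common graph.
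\end{abstract}

\section{Introduction}

A \emph{kernel} is a bounded symmetric measurable function $U:[0,1]^2\to\mathbb{R}$, and a \emph{graphon} is a kernel with values in $[0,1]$. For a graph $H$ with $v(H)$ vertices and $e(H)$ edges, the \emph{homomorphism density} of $H$ in $U$ is
\[t(H,U):=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}U(x_i,x_j)\,dx.\]
A graphon $W$ and its complement $1-W$ model the two colour classes of a red/blue edge colouring of a large complete graph~\cite{Lov12}. A graph $H$ which is \emph{non-empty}, meaning that $e(H)\geq1$, is \emph{common} if $t(H,W)+t(H,1-W)\geq 2^{1-e(H)}$ for all graphons $W$. It is \emph{strongly common} if all graphons $W$ satisfy
\[t(H,W)+t(H,1-W)\geq t(K_2,W)^{e(H)}+t(K_2,1-W)^{e(H)}.\]
Goodman's formula~\cite{Goo59} shows that $K_3$ is strongly common. Behague, Morrison and Noel~\cite{BMN24} proved the same for $C_5$, and Kim and Lee~\cite{KL24} proved it for all odd cycles. On the other hand, $K_3\sqcup K_2$ is uncommon~\cite{Sid89}, as is every graph containing $K_4$~\cite{JST96}. Our main subject is the following two-graph version of commonality.

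\begin{defn}[\cite{BMN22}]
For a non-empty graph $H$, a graphon $W$ and $p\in(0,1)$, let
\[\Phi_p(H,W):=\frac{p}{e(H)}\left(\frac{t(H,W)}{p^{e(H)}}-1\right).\]
Given $p_1,p_2\in(0,1)$ with $p_1+p_2=1$, the pair $(H_1,H_2)$ is \emph{$(p_1,p_2)$-common} if every graphon $W$ satisfies $\Phi_{p_1}(H_1,W)+\Phi_{p_2}(H_2,1-W)\geq0$.
\end{defn}

Thus $H$ is common precisely when $(H,H)$ is $(1/2,1/2)$-common. A natural source of examples is to glue copies of one odd cycle in a tree-like way.

\begin{defn}
A \emph{$C_m$-tree} is a graph built from copies of $C_m$, called \emph{cells}, as follows. Start with one cell. In each later step, choose an existing cell $C$ and any set $S\subsetneq V(C)$, take a new copy of $C$, and identify the two copies of the induced subgraph $C[S]$. The $C_m$-tree is \emph{simple} if every set $S$ used is a single vertex or an edge.
\end{defn}

For odd $m$, Grzesik, Lee, Lidick\'y and Volec~\cite{GLLV22}, extending work of Sidorenko~\cite{Sid96}, showed that simple $C_m$-trees are common, and they asked about more general gluing operations. The main theorem of~\cite{BMN24} (Theorem~6.1 there) gives a partial answer, together with an off-diagonal extension. It requires the gluing to be ``good'' in the sense of a certain linear program. This covers all simple $C_m$-trees, but already fails for two pentagons sharing a path with two edges (see Remark~\ref{rem:theta}). Our first result needs no condition on the overlaps.

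\stateThm{Trees}{Let $m\geq3$ be odd, let $H_1$ and $H_2$ be $C_m$-trees with $k_1$ and $k_2$ cells, and let $p_1,p_2\in(0,1)$ satisfy $p_1+p_2=1$. If
\[\frac{k_1}{e(H_1)p_1^{m-1}}=\frac{k_2}{e(H_2)p_2^{m-1}},\]
then $(H_1,H_2)$ is $(p_1,p_2)$-common. The converse holds whenever $H_1$ and $H_2$ have girth $m$. In particular, every $C_m$-tree is common.}

We deduce this from Theorem~\ref{th:general}, which also contains the whole of~\cite[Theorem~6.1]{BMN24}.

How far can results of this type go? No graph containing $K_4$ belongs to a $(p,1-p)$-common pair~\cite[Theorem~1.11]{BMN22}, whereas the uncommon graph $K_3\sqcup K_2$ does belong to one~\cite{BMN24}. Behague, Morrison and Noel~\cite[Conjecture~1.12]{BMN22} conjectured that $K_4$ is the only obstruction. We prove their conjecture. Below, $K_{a,n,n}$ is a complete tripartite graph and $K_{0,n,n}=K_{n,n}$.

\stateThm{Partner}{For every non-empty $K_4$-free graph $H$ there is an integer $a\geq0$ such that, for all large $n$, the pair $(H,K_{a,n,n}\sqcup K_{n,n})$ is $(p,1-p)$-common for some $p\in(0,1)$. If $H$ is triangle-free, then one can take $a=0$ and fix any $p\in(0,1)$ before choosing $n$.}

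The bipartite case was proposed in~\cite{BMN22} as a weak form of Sidorenko's Conjecture. It holds even though a counterexample to the latter has recently been announced~\cite{OAI26}.

The same ideas apply on the diagonal. Kr\'al', Volec and Wei~\cite{KVW25} constructed connected common graphs of arbitrary chromatic number by joining a graph of large girth to a large complete bipartite graph with a long path; see also~\cite{KoLee23}. Much less is known about strongly common graphs. To our knowledge, the odd cycles are the only non-bipartite examples found so far, and there are no others of odd girth~\cite{CM23,Ver23}. Questions~8.2 and~8.3 of~\cite{BMN24} ask whether there is any further non-bipartite example, and whether the chromatic number can be arbitrarily large. Both answers are positive. Given a graph $H$ with a distinguished vertex, its \emph{root}, let $H^{(n)}$ be obtained by identifying the root with one vertex of a disjoint copy of $K_{n,n}$.

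\stateThm{Attach}{Let $H$ be a rooted graph and let $n$ be sufficiently large. If $H$ is $K_4$-free, then $H^{(n)}$ is common. If $H$ is triangle-free, then $H^{(n)}$ is strongly common.}

Both hypotheses are necessary: the first by~\cite{JST96}, and the second because no graph with a triangle and at least four edges is strongly common~\cite{CM23}. Since there are connected triangle-free graphs of every chromatic number~\cite{Myc55}, we obtain the following.

\begin{cor}
A graph is a subgraph of a common graph if and only if it is $K_4$-free. A graph with at least four edges is a subgraph of a strongly common graph if and only if it is triangle-free. There are connected strongly common graphs of every chromatic number $\chi\geq2$.
\end{cor}

Lastly, Conjecture~8.4 of~\cite{BMN24} asserts that at least one member of every $(p,1-p)$-common pair is common. This is false. We write $s\cdot F$ for the disjoint union of $s$ copies of $F$.

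\stateThm{Uncommon}{Let $p=5-2\sqrt5$ and let $s$ be sufficiently large. The graphs $K_3\sqcup K_2$ and $s\cdot(K_3\sqcup K_2\sqcup K_2)$ are both uncommon, and they form a $(p,1-p)$-common pair.}

In Section~\ref{sec:paths} we compare odd cycles with paths, and in Section~\ref{sec:trees} we use the comparison to prove Theorem~\ref{th:Trees}. Section~\ref{sec:tools} collects the estimates shared by the proofs of Theorems~\ref{th:Attach} and~\ref{th:Partner}, which occupy Sections~\ref{sec:attach} and~\ref{sec:partner}. Theorem~\ref{th:Uncommon} is proved in Section~\ref{sec:uncommon}, and Section~\ref{sec:concl} lists some questions that remain.

\section{Odd Cycles and Paths}
\label{sec:paths}

The aim of this section is to strengthen the strong commonality of odd cycles so that it involves path densities in place of edge densities. Fix an odd integer $m\geq3$, let $P_j$ be the path on $j$ vertices and, for a kernel $U$, put
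\[\sigma(U):=t(P_m,U)^{1/(m-1)}.\]
The following standard lemma shows, in particular, that $\sigma(U)$ is well defined.

\begin{lem}
\label{lem:paths}
Every kernel $U$ satisfies $t(P_m,U)\geq0$. If $L$ is a disjoint union of paths with at most $m$ vertices each, then $|t(L,U)|\leq\sigma(U)^{e(L)}$.
\end{lem}

\begin{proof}
Let $T$ be the self-adjoint operator on $L^2[0,1]$ with kernel $U$. By the spectral theorem, there is a probability measure $\mu$ on $\mathbb{R}$ with $t(P_{j+1},U)=\langle 1,T^j1\rangle=\int y^j\,d\mu(y)$ for all $j\geq0$. As $m-1$ is even, $t(P_m,U)\geq0$, and H\"older's Inequality gives $|t(P_{j+1},U)|\leq\sigma(U)^j$ for $j\leq m-1$. Now multiply over the components of $L$.
\end{proof}

The idea of treating odd cycles through paths of even length goes back to Sidorenko~\cite{Sid89}; see also~\cite{KL24}. A different refinement involving a path density, valid for edge density at least $2/3$, was recently found by Im, Kim and Yang~\cite{IKY26}.

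\begin{thm}
\label{th:cyclePath}
Let $W$ be a graphon, let $\sigma_1=\sigma(W)$ and $\sigma_2=\sigma(1-W)$, and let $\delta=(\sigma_1+\sigma_2-1)/2$. Then $0\leq\delta\leq1/2$ and
\[t(C_m,W)+t(C_m,1-W)\geq\sigma_1^m+\sigma_2^m-2\delta^m.\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:paths}, $t(K_2,W)\leq\sigma_1\leq1$ and $t(K_2,1-W)\leq\sigma_2\leq1$, which gives the bounds on $\delta$. For any graph $F$,
\begin{equation}\label{eq:deriv}
\frac{d}{ds}t(F,W-s)=-\sum_{f\in E(F)}t(F-f,W-s).
\end{equation}
Let $\psi(s):=\sigma(W-s)$, so that $\psi(0)=\sigma_1$ and $\psi(1)=\sigma_2$. Since $m$ is odd, \eqref{eq:deriv} with $F=C_m$ yields
\[t(C_m,W)+t(C_m,1-W)=t(C_m,W)-t(C_m,W-1)=m\int_0^1\psi(s)^{m-1}ds.\]
Next, \eqref{eq:deriv} with $F=P_m$ and Lemma~\ref{lem:paths} give $|(\psi^{m-1})'|\leq(m-1)\psi^{m-2}$. Hence $|\psi'|\leq1$ wherever $\psi>0$ and, being continuous, $\psi$ is $1$-Lipschitz. Let $s_0:=\sigma_1-\delta\in[0,1]$. We have $\psi(s)\geq\sigma_1-s\geq\delta$ on $[0,s_0]$ and $\psi(s)\geq\sigma_2-1+s\geq\delta$ on $[s_0,1]$. These intervals therefore contribute at least $\sigma_1^m-\delta^m$ and $\sigma_2^m-\delta^m$ to $m\int_0^1\psi^{m-1}$.
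\end{proof}

\section{Arbitrary Trees of Odd Cycles}
\label{sec:trees}

We now turn Theorem~\ref{th:cyclePath} into a criterion for a pair to be common. The criterion extends the convexity lemma of~\cite{BMN24} for odd cycles, which is the case where each $L_i$ below is a matching.

\begin{thm}
\label{th:general}
Let $m\geq3$ be odd. For $i\in\{1,2\}$, let $H_i$ be a graph with $e(H_i)\geq m$, let $L_i$ be a disjoint union of paths with at most $m$ vertices each, and let $k_i=(e(H_i)+e(L_i))/m$. Suppose that
\begin{equation}\label{eq:correlation}
t(H_i,W)\,t(L_i,W)\geq t(C_m,W)^{k_i}
\end{equation}
for every graphon $W$. If $p_1,p_2\in(0,1)$, $p_1+p_2=1$ and the number $\kappa=k_i/(e(H_i)p_i^{m-1})$ is the same for $i=1$ and $i=2$, then $(H_1,H_2)$ is $(p_1,p_2)$-common.
\end{thm}

\begin{proof}
Write $e_i=e(H_i)$ and $\ell_i=e(L_i)$. Applying \eqref{eq:correlation} to the indicator function of $[0,1/2]^2\cup[1/2,1]^2$ gives $2^{-\ell_i}\geq2^{-k_i(m-1)}$, that is, $k_i\leq e_i$. One of $p_1,p_2$ is at least $1/2$, so $\kappa\leq2^{m-1}$.

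Let $W_1$ and $W_2$ be graphons with $W_1+W_2=1$, let $\sigma_i=\sigma(W_i)$, and set
\[f_i=\frac{t(H_i,W_i)}{p_i^{e_i}},\qquad y_i=\frac{t(C_m,W_i)}{p_i^m},\qquad z_i=\frac{\sigma_i}{p_i}.\]
By \eqref{eq:correlation} and Lemma~\ref{lem:paths}, $y_i^{k_i}\leq f_iz_i^{\ell_i}$. The weights $1/k_i$, $\ell_i/(k_im)$ and $(e_i-m)/(k_im)$ are non-negative and sum to one. So the AM--GM Inequality, applied to $f_i$, $z_i^m$ and $1$, gives
\[k_iy_i\leq f_i+\frac{\ell_i}{m}z_i^m+\frac{e_i-m}{m}.\]
Rearranging and using $z_i^m-1\geq m(z_i-1)$, we obtain
\[f_i-1\geq k_i(y_i-z_i^m)+\frac{e_i}{m}(z_i^m-1)\geq k_i(y_i-z_i^m)+e_i(z_i-1).\]
After multiplication by $p_i/e_i$, this reads
\[\Phi_{p_i}(H_i,W_i)\geq\kappa\left(t(C_m,W_i)-\sigma_i^m\right)+\sigma_i-p_i.\]
By Theorem~\ref{th:cyclePath}, the sum over $i\in\{1,2\}$ is at least $2\delta-2\kappa\delta^m$. This is non-negative because $0\leq\delta\leq1/2$ and $\kappa\leq2^{m-1}$.
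\end{proof}

The goodness hypothesis of~\cite[Theorem~6.1]{BMN24} is used there to derive \eqref{eq:correlation} with $L_i$ a matching~\cite[Section~5]{BMN24}, so that theorem is a special case of Theorem~\ref{th:general}. Once longer paths are allowed, \eqref{eq:correlation} holds for every $C_m$-tree. This is an instance of a gluing inequality of Lee~\cite{Lee21}, and we include the short entropy proof.

\begin{lem}
\label{lem:glue}
Let $H$ be a $C_m$-tree with $k$ cells, let $F_2,\dots,F_k$ be the subgraphs identified in the successive steps of its construction, and let $L=F_2\sqcup\cdots\sqcup F_k$. Then $t(H,W)t(L,W)\geq t(C_m,W)^k$ for every graphon $W$.
\end{lem}

\begin{proof}
By dominated convergence, we may assume that $W$ is bounded away from zero. For a graph $F$, write $W_F(x)=\prod_{ij\in E(F)}W(x_i,x_j)$. Let $\mu$ be the probability density $W_{C_m}/t(C_m,W)$ on $[0,1]^{V(C_m)}$, and let $\mu_j$ be its marginal on the coordinates corresponding to $V(F_j)$. Sample the first cell from $\mu$. For $j=2,\dots,k$, sample the new vertices of the $j$th cell from $\mu$ conditioned on the coordinates in $V(F_j)$. By induction, every cell has law $\mu$. The joint density $\nu$ is the product of $\mu$ over the cells divided by $\prod_j\mu_j$. Likewise, $W_H$ is the product of $W_C$ over the cells $C$ divided by $\prod_jW_{F_j}$. Two applications of Jensen's Inequality now give
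\begin{align*}
\log t(H,W)\geq\mathbb{E}_\nu\log\frac{W_H}{\nu}&=k\log t(C_m,W)-\sum_{j=2}^k\mathbb{E}_{\mu_j}\log\frac{W_{F_j}}{\mu_j}\\
&\geq k\log t(C_m,W)-\sum_{j=2}^k\log t(F_j,W).\qedhere
\end{align*}
\end{proof}

For the converse in Theorem~\ref{th:Trees} we use a known necessary condition. Let $c_m(H)$ denote the number of $m$-cycles in $H$.

\begin{thm}[Behague, Morrison and Noel~{\cite[Theorem~1.6]{BMN22}}]
\label{th:girth}
If $H_1$ and $H_2$ have the same odd girth $m$ and $(H_1,H_2)$ is $(p_1,p_2)$-common, then $c_m(H_i)/(e(H_i)p_i^{m-1})$ is the same for $i=1$ and $i=2$.
\end{thm}

\restateThm{Trees}

\begin{proof}
Let $L_i$ be the graph given by Lemma~\ref{lem:glue} for $H_i$. Its components are paths with fewer than $m$ vertices, and $e(H_i)+e(L_i)=k_im$. So Theorem~\ref{th:general} gives the first assertion, and the case $H_1=H_2$ gives the last. If both graphs have girth $m$, then Theorem~\ref{th:girth} allows at most one value of $p_1$. That value must be the one which we have just shown to work.
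\end{proof}

\begin{rem}
\label{rem:theta}
Matchings do not suffice in Theorem~\ref{th:general}. Let $H$ consist of two pentagons sharing a path with two edges, and suppose that $t(H,W)t(K_2,W)^\ell\geq t(C_5,W)^k$ for all $W$, where $5k-\ell=8$. Let $f$ be a $\pm1$-valued function of mean zero. For $W(x,y)=(1+\varepsilon f(x)f(y))/2$, the inequality becomes $1+2\varepsilon^5+\varepsilon^6\geq(1+\varepsilon^5)^k$. As $\varepsilon$ can have either sign, $k=\ell=2$. But then the indicator function of $[0,1/2]^2$ gives $2^{-11}\geq2^{-10}$, which is absurd.
\end{rem}

\section{Expansion and Convexity}
\label{sec:tools}

This section prepares the proofs of Theorems~\ref{th:Attach} and~\ref{th:Partner}. Given a graphon $W$, let $\rho=t(K_2,W)$ and $U=W-\rho$, and define
\[d(x)=\int W(x,z)\,dz,\qquad u(x)=d(x)-\rho,\]
\[c(x,y)=\int W(x,z)W(z,y)\,dz,\qquad r(x,y)=\int U(x,z)U(z,y)\,dz.\]
We measure the distance from $W$ to a constant using
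\[\alpha=t(P_3,U)=\|u\|_2^2,\qquad\beta=t(C_4,U)=\|r\|_2^2,\qquad\Delta=\alpha+\beta,\qquad\theta=t(K_3,U).\]
Replacing $W$ by $1-W$ preserves $\alpha$, $\beta$ and $\Delta$, and changes the sign of $\theta$. We have $\int u=0$, $|U|\leq1$ and $\|U\|_2^2\leq\rho(1-\rho)$. By the Cauchy--Schwarz Inequality and a direct expansion,
\begin{equation}\label{eq:basic}
\theta^2\leq\beta,\qquad\Delta\leq2\rho(1-\rho),\qquad c(x,y)-\rho^2=\rho u(x)+\rho u(y)+r(x,y).
\end{equation}

The next lemma is in the spirit of Lov\'asz's inequalities for signed graphons~\cite{Lov11}. It is the reason that $K_4$-freeness is enough for our purposes.

\begin{lem}
\label{lem:small}
Let $F$ be a $K_4$-free graph without isolated vertices which is not a matching, a star or a triangle. Then $|t(F,U)|\leq\sqrt{\beta\Delta}$.
\end{lem}

\begin{proof}
Some vertex of $F$ has degree at least two. If all such vertices were adjacent to every other vertex, then $F$ would be a star or a complete graph. So $F$ has two distinct non-adjacent vertices, of degrees $i\geq2$ and $j\geq1$. Integrating out these two vertices produces functions $g_1$ and $g_2$ of the remaining variables. The other edges contribute factors of absolute value at most one, so $|t(F,U)|\leq\|g_1\|_2\|g_2\|_2$. Finally, $\|g_1\|_2^2=\iint r^i\leq\beta$, while $\|g_2\|_2^2=\iint r^j$ equals $\alpha$ if $j=1$ and is at most $\beta$ otherwise.
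\end{proof}

\begin{lem}
\label{lem:expand}
If $H$ is a $K_4$-free graph with $e$ edges and $\tau$ triangles, then
\[-2^e\sqrt{\beta\Delta}\leq t(H,W)-\rho^e-\tau\rho^{e-3}\theta\leq2^e\Delta.\]
In particular, the middle expression has absolute value at most $2^e\Delta$.
\end{lem}

\begin{proof}
Substituting $W=\rho+U$ gives
\begin{equation}\label{eq:expand}
t(H,W)=\sum_{F}\rho^{e-e(F)}t(F,U),
\end{equation}
where $F$ ranges over the subgraphs spanned by subsets of $E(H)$. The empty set contributes $\rho^e$, other matchings contribute zero, and triangles contribute $\tau\rho^{e-3}\theta$. A star with $j\geq2$ edges has density $\int u^j\leq\alpha$. The stars with at least two edges centred at a vertex of degree $k\geq2$ contribute
\[\rho^{e-k}\int\left((\rho+u)^k-\rho^k-k\rho^{k-1}u\right)\]
in total, which is non-negative by convexity, as $\rho+u\geq0$. Lemma~\ref{lem:small} bounds all remaining terms.
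\end{proof}

We will also need two standard consequences of Jensen's Inequality.

\begin{lem}
\label{lem:twins}
Let $F_s$ be obtained from a graph $F_0$ by adding $s$ vertices, all with the same neighbourhood in $V(F_0)$. For every graphon $W$, the quantity $t(F_s,W)^{1/s}$ is non-decreasing in $s\geq1$. This remains true if each vertex is sampled from its own probability measure, provided that the new vertices share the same one.
\end{lem}

\begin{proof}
We can write $t(F_s,W)=\mathbb{E}[wg^s]$ with $0\leq w,g\leq1$. If $s'\geq s$, then $\mathbb{E}[wg^{s'}]\geq\mathbb{E}[(wg^s)^{s'/s}]\geq\mathbb{E}[wg^s]^{s'/s}$.
\end{proof}

In particular, $t(K_{i,j},W)^{1/(ij)}$ and $t(K_{a,i,j},W)^{1/(ij)}$ are non-decreasing in $i$ and in $j$.

\begin{lem}
\label{lem:jensen}
Let $h,D,\gamma$ be bounded non-negative functions on a probability space with $\int hD>0$, and let $M\geq j\geq1$ be real. Then
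\[\int hD^j\gamma^M\geq\left(\int h\right)\left(\frac{\int hD}{\int h}\right)^j\left(\frac{\int hD\gamma}{\int hD}\right)^M.\]
\end{lem}

\begin{proof}
Apply Jensen's Inequality to $(D\gamma^{M/j})^j$ with weight $h$, and then to $\gamma^{M/j}$ with weight $hD$.
\end{proof}

\section{Strongly Common Graphs of Large Chromatic Number}
\label{sec:attach}

Here we prove Theorem~\ref{th:Attach}. The overall plan is that of~\cite{KNNVW22,KVW25}. Near a constant graphon, the bipartite part should compensate for any loss caused by $H$. Far from a constant, either the bipartite part is very abundant or some set is almost monochromatic. The difficulty is that the meaning of ``near'' must not depend on $n$. We achieve this by using Lemma~\ref{lem:jensen} to reduce to a computation with graphs of fixed size.

Fix a rooted graph $H$ with $v$ vertices, $e$ edges and $\tau$ triangles. Let $n\geq3$, and put $N=e(H^{(n)})=e+n^2$ and $M=n(n-1)/4$. Given a graphon $W$, let $h(x)$ and $b(x)$ be the densities of $H$ and $K_{n,n}$ with the root fixed at $x$. Then $t(H^{(n)},W)=\int hb$. Define
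\[\gamma(x)=\frac{1}{d(x)^2}\iint W(x,y)W(x,z)c(y,z)^2\,dy\,dz\in[0,1],\]
with $\gamma(x)=0$ if $d(x)=0$. This is the density of $K_{2,2}$ when one side is sampled from the density $W(x,\cdot)/d(x)$ and the other side is uniform. In the same sense, $b(x)/d(x)^n$ is the density of $K_{n,n-1}$. So, by Lemma~\ref{lem:twins},
\begin{equation}\label{eq:b}
b\geq d^n\gamma^M.
\end{equation}
Finally, let $g=c^2-\rho^4$ and
\[\phi(x)=d(x)^2(\gamma(x)-\rho^4)=\iint W(x,y)W(x,z)g(y,z)\,dy\,dz.\]

\begin{lem}
\label{lem:phi}
We have $\int\phi\geq\rho^4\Delta/4$. Moreover, if $f$ is bounded and $\int f=0$, then $|\int f\phi|\leq8\|f\|_2\Delta^{3/4}$.
\end{lem}

\begin{proof}
We have $\int\phi=\iint(c^3-\rho^4c)$ and $\iint(c-\rho^2)=\alpha$. The identity
\[c^3-\rho^4c=2\rho^4(c-\rho^2)+(c+2\rho^2)(c-\rho^2)^2\]
therefore shows that $\int\phi\geq2\rho^4\alpha+2\rho^2\|c-\rho^2\|_2^2$. By \eqref{eq:basic}, $\beta\leq2\|c-\rho^2\|_2^2+4\rho^2\alpha$. Hence
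\[\int\phi\geq2\rho^4\alpha+\tfrac12\rho^2\|c-\rho^2\|_2^2\geq\rho^4\alpha+\tfrac14\rho^2\beta\geq\tfrac14\rho^4\Delta.\]
For the second claim, \eqref{eq:basic} gives $\|c-\rho^2\|_2\leq\sqrt{2\alpha}+\sqrt\beta\leq2\sqrt\Delta$, and so $\|g\|_2\leq4\sqrt\Delta$. Let $Q(y,z)=\int f(x)W(x,y)W(x,z)\,dx$. As $\int f=0$,
\[\|Q\|_2^2=\iint f(x)f(x')c(x,x')^2=\iint f(x)f(x')g(x,x')\leq\|f\|_2^2\|g\|_2.\]
Thus $|\int f\phi|=|\iint Qg|\leq\|f\|_2\|g\|_2^{3/2}\leq8\|f\|_2\Delta^{3/4}$.
\end{proof}

\begin{lem}
\label{lem:near}
Suppose that $H$ is $K_4$-free and let $\lambda=4e+16$. There is a constant $C=C(H)\geq1$ such that, if $\rho>0$ and $\Delta\leq\rho^\lambda/C$, then for every $n\geq3$,
\[t(H^{(n)},W)\geq\rho^N\exp\left(\frac{\tau\theta}{\rho^3}+\left(\frac{M}{16}-\frac{Cn}{\rho^\lambda}\right)\Delta\right).\]
\end{lem}

\begin{proof}
Implicit constants depend only on $H$, and $C$ is taken large compared with them. Let $\bar h=\int h=t(H,W)$ and $f=h-\bar h$. By Lemma~\ref{lem:expand}, $\bar h=\rho^e(1+y)$, where $y=\tau\theta/\rho^3+O(\Delta/\rho^e)$. By \eqref{eq:basic}, $|y|=O(\sqrt\Delta/\rho^e)$, and so $|y|\leq1/2$. As $\log(1+y)\geq y-y^2$ in this range,
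\begin{equation}\label{eq:factor1}
\bar h\geq\rho^e/2\qquad\text{and}\qquad\bar h\geq\rho^e\exp\left(\tau\theta/\rho^3-O(\Delta/\rho^{2e})\right).
\end{equation}
Next, $\int h^2$ is the density of two copies of $H$ glued at the root. That graph is $K_4$-free, with $2e$ edges and $2\tau$ triangles. By Lemma~\ref{lem:expand} and $\theta^2\leq\Delta$, both $\int h^2$ and $\bar h^2$ are equal to $\rho^{2e}+2\tau\rho^{2e-3}\theta+O(\Delta)$. Consequently $\|f\|_2=O(\sqrt\Delta)$.

Since $d^2\geq\rho^2+2\rho u$ and $|\int hu|=|\int fu|=O(\Delta)$, we get
\begin{equation}\label{eq:factor2}
\frac{\int hd^2}{\bar h}\geq\rho^2\left(1-O(\Delta/\rho^{e+1})\right)\geq\rho^2\exp\left(-O(\Delta/\rho^{e+1})\right).
\end{equation}
By Lemma~\ref{lem:phi},
\[\int h\phi=\bar h\int\phi+\int f\phi\geq\tfrac14\bar h\rho^4\Delta-O(\Delta^{5/4})\geq\tfrac18\bar h\rho^4\Delta,\]
where the last step uses $\bar h\geq\rho^e/2$ and $\Delta^{1/4}\leq\rho^{e+4}/C^{1/4}$. As $\int hd^2\leq\bar h$, it follows that
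\begin{equation}\label{eq:factor3}
\frac{\int hd^2\gamma}{\int hd^2}=\rho^4+\frac{\int h\phi}{\int hd^2}\geq\rho^4(1+\Delta/8)\geq\rho^4\exp(\Delta/16).
\end{equation}
Now use \eqref{eq:b} and Lemma~\ref{lem:jensen} with $D=d^2$ and $j=n/2$, and bound the three factors by \eqref{eq:factor1}, \eqref{eq:factor2} and \eqref{eq:factor3}. Since $e+n+4M=N$, this gives the result.
\end{proof}

For graphons far from a constant, we use the well-known fact that locally dense graphs contain many cliques (see, e.g.,~\cite{KNRS10}). We write $|A|$ for Lebesgue measure.

\begin{lem}
\label{lem:sparse}
For all $v\geq1$ and $\xi,\eta\in(0,1)$ there is $\zeta\in(0,1)$ with the following property. If $W$ is a graphon and $|A|\geq\eta$, then either $\int_{A^v}\prod_{i<j}W(x_i,x_j)\,dx\geq\zeta$, or there is a set $B\subseteq A$ with $|B|\geq\zeta$ and $\int_{B^2}W\leq\xi|B|^2$.
\end{lem}

\begin{proof}
For $v=1$, take $\zeta=\eta$. For $v\geq2$, let $\zeta'$ be the constant for $(v-1,\xi,\xi\eta/4)$ and put $\zeta=(\xi\eta/2)(\xi/4)^{v-1}\zeta'$. Let $A_x=\{y\in A:W(x,y)\geq\xi/4\}$ and $A'=\{x\in A:|A_x|\geq\xi|A|/4\}$. Assume that no suitable $B$ exists. Then $\xi|A|^2<\int_{A^2}W\leq|A'||A|+\xi|A|^2/2$, so $|A'|\geq\xi\eta/2$. For each $x\in A'$, the first alternative holds for $A_x$ with $v-1$ and $\zeta'$. Integrating over $x\in A'$ gives the first alternative for $A$.
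\end{proof}

\begin{lem}
\label{lem:far}
Let $\varepsilon\in(0,1)$ and let $n$ be large in terms of $H$ and $\varepsilon$. If $\rho\geq1/2$ and $\Delta\geq\varepsilon$, then $t(H^{(n)},W)\geq2\rho^N$ or $t(H^{(n)},1-W)\geq2\rho^N$.
\end{lem}

\begin{proof}
Let $\eta=\varepsilon/128$ and $A=\{x:\phi(x)\geq\eta\}$. Since $\phi\leq1$ and $\int\phi\geq2\eta$ by Lemma~\ref{lem:phi}, we have $|A|\geq\eta$. On $A$ we have $d^2\geq\eta$ and $\gamma\geq\rho^4(1+\eta)$. Apply Lemma~\ref{lem:sparse} with $\xi=\varepsilon/(4(e+4))$.

In the first alternative, $\int_Ah\geq\zeta$. By \eqref{eq:b}, and since $M$ is quadratic in $n$,
\[t(H^{(n)},W)\geq\zeta\eta^{n/2}(1+\eta)^M\rho^{4M}\geq2\rho^N.\]
In the second alternative, let $V$ be the restriction of $1-W$ to $B$, equipped with normalized measure. Its edge density is at least $1-\xi$, so the union bound gives $t(H^{(2)},V)\geq1-(e+4)\xi=1-\varepsilon/4$. By two applications of Lemma~\ref{lem:twins}, $t(H^{(n)},V)\geq(1-\varepsilon/4)^{n(n-1)/2}$. Also, $\rho\leq1-\varepsilon/2$ by \eqref{eq:basic}. Therefore
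\[t(H^{(n)},1-W)\geq\zeta^{v+2n}(1-\varepsilon/4)^{n^2}\geq2(1-\varepsilon/2)^{n^2}\geq2\rho^N.\qedhere\]
\end{proof}

\restateThm{Attach}

\begin{proof}
Take $C$ and $\lambda$ from Lemma~\ref{lem:near} and let $\varepsilon=3^{-\lambda}/C$. Let $W_1+W_2=1$, where $W_i$ is a graphon of edge density $\rho_i$ and $\rho_1\geq\rho_2$. Write $t_i=t(H^{(n)},W_i)$, and let $\theta_1=-\theta_2$ be the two values of $\theta$. If $\Delta\geq\varepsilon$, then Lemma~\ref{lem:far} gives $t_1+t_2\geq2\rho_1^N\geq\rho_1^N+\rho_2^N\geq2^{1-N}$, as needed for both statements. So assume that $\Delta<\varepsilon$. For large $n$, Lemma~\ref{lem:near} gives
\begin{equation}\label{eq:ti}
t_i\geq\rho_i^N\exp\left(\frac{\tau\theta_i}{\rho_i^3}+\frac{n^2\Delta}{100}\right)\qquad\text{whenever }\rho_i\geq1/3.
\end{equation}

Suppose first that $\tau=0$. Then $t_1\geq\rho_1^N(1+n^2\Delta/100)$. We also have $t_2\geq\rho_2^N-Cn\Delta\rho_2^{N-\lambda}$. Indeed, this follows from Lemma~\ref{lem:near} if $\rho_2>0$ and $\Delta\leq\rho_2^\lambda/C$, and otherwise the right side is not positive. Since $\rho_2^{N-\lambda}\leq2^\lambda\rho_1^N$,
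\[t_1+t_2\geq\rho_1^N+\rho_2^N+\rho_1^N\Delta\left(\frac{n^2}{100}-2^\lambda Cn\right)\geq\rho_1^N+\rho_2^N.\]
So $H^{(n)}$ is strongly common.

Now let $\tau$ be arbitrary. If $\rho_1>2/3$, then \eqref{eq:ti} gives $t_1\geq(2/3)^N\exp(-8\tau)\geq2^{1-N}$. Otherwise, write $\rho_1=1/2+x$ with $0\leq x\leq1/6$. Raising \eqref{eq:ti} to the power $2/N$, and using $\exp(y)\geq1+y$ and $N\leq2n^2$, we get
\[t_i^{2/N}\geq\rho_i^2+\frac{2\tau\theta_i}{N\rho_i}+\frac{\Delta}{900}.\]
Since $|1/\rho_1-1/\rho_2|\leq9x$ and $2x|\theta_1|\leq x^2+\Delta$, it follows that
\[t_1^{2/N}+t_2^{2/N}\geq\frac12+2x^2+\frac{\Delta}{450}-\frac{9\tau}{N}(x^2+\Delta)\geq\frac12.\]
By convexity, $t_1+t_2\geq2(1/4)^{N/2}=2^{1-N}$.
\end{proof}

\section{A Partner for Every $K_4$-Free Graph}
\label{sec:partner}

In this section we prove Theorem~\ref{th:Partner}. Let $G_n=K_{a,n,n}\sqcup K_{n,n}$, which has $N=2n^2+2an$ edges and $an^2$ triangles. The triangles of $G_n$ will cancel those of $H$ to first order, and the bipartite component will dominate the errors. We first make this precise near a constant graphon. We then show that any sequence of counterexamples must approach a constant.

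\begin{lem}
\label{lem:gain}
For every integer $a\geq0$ and all $\rho_0,K>0$, there exist $n_0$ and $\varepsilon>0$ such that, if $n\geq n_0$ and $W$ is a graphon with $\rho\geq\rho_0$ and $\Delta\leq\varepsilon$, then
\[t(G_n,W)\geq\rho^N\exp\left(n^2\left(\frac{a\theta}{\rho^3}+\frac\alpha8+K\beta\right)\right).\]
\end{lem}

\begin{proof}
We start by showing that, for small $\Delta$ and some $C=C(a,\rho_0)$,
\begin{equation}\label{eq:tripartite}
t(K_{a,n,n},W)\geq\rho^{n^2+2an}\exp\left(n^2\left(a\theta/\rho^3-C\sqrt{\beta\Delta}\right)\right).
\end{equation}
For $a=0$ this follows from Lemma~\ref{lem:twins}, so let $a\geq1$. For $x\in[0,1]^a$, let $w_x(y)=\prod_iW(x_i,y)$ and $D(x)=(\int w_x)^2$. Let $\omega(x)$ be the edge density of $W$ under the probability measure proportional to $w_x$, or $0$ if $D(x)=0$. By Lemmas~\ref{lem:twins} and~\ref{lem:jensen},
\begin{equation}\label{eq:ratio}
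t(K_{a,n,n},W)\geq\int D^n\omega^{n^2}\geq t(K_{a,2},W)^n\left(\frac{t(K_{a,1,1},W)}{t(K_{a,2},W)}\right)^{n^2}.
\end{equation}
The difference $t(K_{a,1,1},W)-\rho\,t(K_{a,2},W)$ is the sum of those terms in \eqref{eq:expand} for $K_{a,1,1}$ which use the edge between the two singleton parts. Among these, the matchings contribute zero, the triangles contribute $a\rho^{2a-2}\theta$, and the stars contribute $2\rho^a\int u\,((\rho+u)^a-\rho^a)\geq0$. All other terms are $O(\sqrt{\beta\Delta})$ by Lemma~\ref{lem:small}. By Lemmas~\ref{lem:twins} and~\ref{lem:expand}, $\rho^{2a}\leq t(K_{a,2},W)\leq\rho^{2a}+O(\Delta)$. As $|\theta|\Delta\leq\sqrt{\beta\Delta}$, the ratio in \eqref{eq:ratio} is at least $\rho(1+a\theta/\rho^3-O(\sqrt{\beta\Delta}))$. Now \eqref{eq:tripartite} follows from $\log(1+y)\geq y-y^2$ for small $y$ and $\theta^2\leq\sqrt{\beta\Delta}$.

We turn to the bipartite component. Fix an integer $s$ with $(s-2)/4\geq K+2C^2+1/8$; implicit constants may now depend on $s$. Let
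\[\Gamma(x,y)=\int(W(x,z)-d(x))(W(y,z)-d(y))\,dz=c(x,y)-d(x)d(y)=r(x,y)-u(x)u(y).\]
For every bounded $w$ and integer $j\geq1$, the integral $\iint w(x)w(y)\Gamma(x,y)^j$ is non-negative, being the integral over $z\in[0,1]^j$ of the square of $\int w(x)\prod_i(W(x,z_i)-d(x))\,dx$. In particular, $[w]:=(\iint w(x)w(y)\Gamma(x,y)^2)^{1/2}$ is a seminorm. Expanding $c^s$ by the binomial theorem and discarding non-negative terms, we get
\[t(K_{2,s},W)=\iint c^s\geq\left(\int d^s\right)^2+\binom s2[d^{s-2}]^2.\]
Induction on $s$ shows that $(1+y)^s\geq1+sy+(s-1)y^2$ for $y\geq-1$. Hence $\int d^s\geq\rho^s(1+(s-1)\alpha)$. Next, $[1]=\|\Gamma\|_2$ differs from $\sqrt\beta$ by at most $\alpha$. The function $w=d^{s-2}-\rho^{s-2}$ satisfies $|w|\leq s|u|$. As $|\Gamma|\leq1$, we get $[w]^2\leq\|w\|_2^2\|\Gamma\|_2=O(\Delta^{3/2})$. So $[d^{s-2}]\geq\rho^{s-2}\sqrt\beta-O(\Delta^{3/4})$, and
\[t(K_{2,s},W)\geq\rho^{2s}\left(1+2(s-1)\alpha+\binom s2\beta-O(\Delta^{5/4})\right).\]
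By Lemma~\ref{lem:twins}, for $n\geq s$ and $\Delta$ small enough,
\[\frac{\log t(K_{n,n},W)}{n^2}\geq\frac{\log t(K_{2,s},W)}{2s}\geq\log\rho+\frac\alpha4+\frac{s-2}{4}\beta.\]
The lemma follows from this, \eqref{eq:tripartite} and the inequality $C\sqrt{\beta\Delta}\leq\Delta/8+2C^2\beta$.
\end{proof}

\begin{lem}
\label{lem:rigid}
Let $H$ have $v$ vertices and $e\geq1$ edges, let $p\in(0,1)$ and $q=1-p$, and let $a\geq0$ be an integer. If $a\geq1$, assume that $2(e+1)p^{e/v}<q$. Suppose that a graphon $W$ satisfies $t(H,W)\leq p^e$ and $t(K_{a,s,s},1-W)\leq q^{s^2}$ for all $s\geq1$. Then $W=p$ almost everywhere.
\end{lem}

\begin{proof}
Let $V=1-W$ and $Y=\{(y,z):W(y,z)=1\}$. If $a\geq1$, let $Z$ be the set of pairs $(y,z)$ with $V(y,z)>0$ and $\int V(x,y)V(x,z)\,dx=0$. If $a=0$, let $Z=\emptyset$.

We claim that $V\leq q$ almost everywhere outside $Z$. For $x\in[0,1]^a$, let $\mu_x$ be the measure with density $y\mapsto\prod_iV(x_i,y)$; for $a=0$ this is just Lebesgue measure. If the claim fails then, by Fubini's Theorem, the set $\{V>q\}$ has positive $\mu_x\times\mu_x$ measure for a set of $x$ of positive measure. For each such $x$, there is a rectangle $A\times B$ of positive $\mu_x\times\mu_x$ measure on which $V$ has average $q_x>q$. By Lemma~\ref{lem:twins}, the density of $K_{a,s,s}$ in $V$ with its first part fixed at $x$ is at least $\mu_x(A)^s\mu_x(B)^sq_x^{s^2}$. By Fatou's Lemma, $t(K_{a,s,s},V)/q^{s^2}\to\infty$, a contradiction.

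So $W\geq p$ almost everywhere outside $Z$. Let $I=\iint\max\{W-p,0\}$. Then $I\geq q|Y|$ and $\rho\geq p+I-|Z|$. Fix an edge $kl$ of $H$. For almost every $x\in[0,1]^{V(H)}$,
\[\prod_{ij\in E(H)}W(x_i,x_j)\geq p^{e-1}\Bigg(W(x_k,x_l)-\sum_{ij\in E(H)}1_Z(x_i,x_j)\Bigg).\]
Integrating gives $p^e\geq p^{e-1}(\rho-e|Z|)$, and therefore
\begin{equation}\label{eq:I}
q|Y|\leq I\leq(e+1)|Z|.
\end{equation}

Suppose that $a\geq1$, and write $Y_y$ and $Z_y$ for the sections of $Y$ and $Z$ at $y$. If $z\in Z_y$, then $V(z,\cdot)$ vanishes almost everywhere on the set $\{V(y,\cdot)>0\}$, which contains $Z_y$. This has two consequences. First, $|Y_y|+|Y_z|\geq1$. Second, $W=1$ almost everywhere on $Z_y\times Z_y$, so $|Z_y|^v\leq t(H,W)\leq p^e$. By the symmetry of $Z$,
\[|Z|\leq\iint_Z(|Y_y|+|Y_z|)\,dy\,dz=2\int|Z_y||Y_y|\,dy\leq2p^{e/v}|Y|.\]
Together with \eqref{eq:I} and the assumption on $p$, this forces $|Y|=|Z|=0$. So $|Z|=0$ in all cases. Hence $W\geq p$ almost everywhere, and $I=0$ by \eqref{eq:I}.
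\end{proof}

We will use the compactness theorem of Lov\'asz and Szegedy (see~\cite{Lov12}): every sequence of graphons has a subsequence $(W_n)$ for which there is a graphon $W$ with $t(F,W_n)\to t(F,W)$ for all graphs $F$. By \eqref{eq:expand} and the analogous expansion of $1-W$, the densities in $1-W_n$ and the parameters $\rho,\alpha,\beta$ then converge as well. We also use that $(y^k-1)/k$ is non-decreasing in $k>0$ for each $y\geq0$.

\restateThm{Partner}

\begin{proof}
Let $H$ have $v$ vertices, $e$ edges and $\tau$ triangles. We write $q=1-p$ and $q_n=1-p_n$. If $\tau=0$, let $a=0$, let $p$ be arbitrary and put $p_n=p$. If $\tau>0$, then the solution $p\in(0,1)$ of $\tau/(ep^2)=a/(2q^2)$ tends to zero as $a\to\infty$. So we can fix $a\geq1$ with $2(e+1)p^{e/v}<q$, and define $p_n\in(0,1)$ by
\[\kappa_n:=\frac{\tau}{ep_n^2}=\frac{an^2}{Nq_n^2}.\]
This equation holds in both cases, and $p_n\to p$. Suppose that, for infinitely many $n$, there is a graphon $W_n$ such that, with $V_n=1-W_n$,
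\begin{equation}\label{eq:counter}
\Phi_{p_n}(H,W_n)+\Phi_{q_n}(G_n,V_n)<0.
\end{equation}
Pass to a subsequence converging to a graphon $W$.

The two terms in \eqref{eq:counter} are at least $-1$ and $-1/N$, respectively. So the first is less than $1/N$ and the second is less than $1$. It follows that $t(H,W)\leq p^e$ and $t(G_n,V_n)\leq q_n^N(1+N/q_n)$. For $n\geq s$, Lemma~\ref{lem:twins} gives
\[t(G_n,V_n)\geq t(K_{a,n,n},V_n)^2\geq t(K_{a,s,s},V_n)^{2n^2/s^2}.\]
Taking $N$th roots and letting $n\to\infty$, we get $t(K_{a,s,s},1-W)\leq q^{s^2}$ for every $s$. By Lemma~\ref{lem:rigid}, $W=p$ almost everywhere.

Now let $\rho,\alpha,\beta,\Delta,\theta$ be the parameters of $W_n$, and let $x=\rho-p_n$. We have just shown that $x\to0$ and $\Delta\to0$. Below, implicit constants depend only on $H$, $a$ and $p$. By Lemma~\ref{lem:expand} and $\theta^2\leq\beta$,
\[\Phi_{p_n}(H,W_n)\geq t(H,W_n)^{1/e}-p_n\geq x+\frac{\tau\theta}{e\rho^2}-O(\sqrt{\beta\Delta})\geq x+\kappa_n\theta-O(|x\theta|+\sqrt{\beta\Delta}).\]
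Fix any $K>0$. For large $n$, Lemma~\ref{lem:gain} applies to $V_n$, whose edge density is $q_n-x$. Using $\exp(y)\geq1+y$, we obtain
\begin{align*}
\Phi_{q_n}(G_n,V_n)&\geq\frac{t(G_n,V_n)^{2/N}-q_n^2}{2q_n}\\
&\geq\frac{(q_n-x)^2-q_n^2}{2q_n}-\frac{an^2\theta}{Nq_n(q_n-x)}+\frac{n^2(q_n-x)^2}{Nq_n}\left(\frac\alpha8+K\beta\right)\\
&\geq-x+\frac{x^2}{2}-\kappa_n\theta-O(|x\theta|)+\frac q3\left(\frac\alpha8+K\beta\right).
\end{align*}
So, for a constant $C$ which does not depend on $K$, the left side of \eqref{eq:counter} is at least
\[\frac{x^2}{2}+\frac{q\alpha}{24}+\frac{qK\beta}{3}-C|x|\sqrt\beta-C\sqrt{\beta\Delta}.\]
We have $C|x|\sqrt\beta\leq x^2/2+C^2\beta/2$ and $C\sqrt{\beta\Delta}\leq q\Delta/24+6C^2\beta/q$. The expression is therefore non-negative if $K$ is large enough, which contradicts \eqref{eq:counter}.
\end{proof}

\section{Two Uncommon Graphs in a Common Pair}
\label{sec:uncommon}

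It remains to prove Theorem~\ref{th:Uncommon}. As in~\cite[Section~7]{BMN24} and~\cite{LN26}, we combine two inequalities of Goodman~\cite{Goo59}: every graphon $W$ of edge density $\rho$ satisfies
\begin{equation}\label{eq:goodman}
t(K_3,W)+t(K_3,1-W)\geq\rho^3+(1-\rho)^3\qquad\text{and}\qquad t(K_3,W)\geq\rho(2\rho-1).
\end{equation}
Throughout the section, $p=5-2\sqrt5$ and $q=1-p$. Then $4p^2=5q^2$, $p^4<0.0777$ and $q^5<0.0235$.

\begin{lem}
\label{lem:calculus}
There is $c_0>0$ such that, for all $\rho\in[0.4,0.61]$,
\[\Psi(\rho):=\rho^3+(1-\rho)^3-\frac{p^4}{\rho}-\frac{q^5}{(1-\rho)^2}\geq c_0(\rho-p)^2.\]
\end{lem}

\begin{proof}
We have $\Psi(p)=0$, $\Psi'(p)=4p^2-5q^2=0$ and $\Psi''(p)=4p>0$. So it suffices to show that $\Psi>0$ on $[0.4,0.61]\setminus\{p\}$. The function $\Psi''(\rho)=6-2p^4/\rho^3-6q^5/(1-\rho)^4$ is concave. Hence $\Psi$ is strictly convex on an interval around $p$, and concave on either side of that interval. It is thus enough to check the endpoints, where $\Psi(0.4)>0.02$ and $\Psi(0.61)>0.004$.
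\end{proof}

\restateThm{Uncommon}

\begin{proof}
The graph $K_3\sqcup K_2$ is uncommon by~\cite{Sid89}. Let $F=K_3\sqcup K_2\sqcup K_2$. To see that $s\cdot F$ is uncommon, we use a two-part graphon of the kind considered by Lee and Noel~\cite{LN26}. Let $W(x,y)=0.55-0.3982f(x)f(y)$, where $f$ is $\pm1$-valued with mean zero. Then
\[t(F,W)=0.55^2(0.55^3-0.3982^3)\qquad\text{and}\qquad t(F,1-W)=0.45^2(0.45^3+0.3982^3)\]
are both less than $0.03124<2^{-5}$. So $s\cdot F$ is uncommon for every $s\geq1$.

Suppose that the pair fails to be $(p,q)$-common for infinitely many $s$. For each such $s$, choose a witness $W$ and let $\rho$ be its edge density. Then $A=t(K_3\sqcup K_2,W)/p^4$ and $B=t(F,1-W)/q^5$ satisfy
\begin{equation}\label{eq:AB}
\frac p4(A-1)+\frac{q}{5s}(B^s-1)<0.
\end{equation}
Hence $A\leq1+O(1/s)$ and $B^s=O(s)$, so that $A,B\leq1+o(1)$ as $s\to\infty$. The second inequality in \eqref{eq:goodman} gives $\rho^2(2\rho-1)\leq p^4+o(1)$ and $(1-\rho)^3(1-2\rho)\leq q^5+o(1)$. Since $0.61^2\cdot0.22>0.08$ and $0.6^3\cdot0.2>0.04$, we have $\rho\in[0.4,0.61]$ for large $s$. By the first inequality in \eqref{eq:goodman} and Lemma~\ref{lem:calculus},
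\[\frac{p^4}{\rho}(A-1)+\frac{q^5}{(1-\rho)^2}(B-1)\geq\Psi(\rho)\geq c_0(\rho-p)^2.\]
In particular, $B\to1$. Multiply this inequality by $\rho/(4p^3)$. The coefficient of $B-1$ becomes a Lipschitz function of $\rho$ whose value at $\rho=p$ is $q^3/(4p^2)=q/5$. So there are absolute constants $c_1,C_1,C_2>0$ with
\[\frac p4(A-1)+\frac q5(B-1)\geq c_1(\rho-p)^2-C_1|\rho-p||B-1|\geq-C_2(B-1)^2.\]
Fix $k$ with $q(k-1)/20\geq C_2$. Since $B\to1$, for large $s$ we have
\[\frac{B^s-1}{s}\geq\frac{B^k-1}{k}\geq(B-1)+\frac{k-1}{4}(B-1)^2.\]
The last two displays contradict \eqref{eq:AB}.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Theorem~\ref{th:Trees} finds every admissible $p_1$ for two $C_m$-trees of girth $m$. Long overlaps create shorter even cycles, and in that case we exhibit one value without excluding others.

\begin{prob}
For two $C_m$-trees $H_1$ and $H_2$, not both of girth $m$, determine all $p$ such that $(H_1,H_2)$ is $(p,1-p)$-common.
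\end{prob}

The partner in Theorem~\ref{th:Partner} is disconnected, and our use of compactness gives no explicit bound on its size. The bipartite component is needed only in Lemma~\ref{lem:gain}, which suggests the following.

\begin{ques}
Does every non-empty $K_4$-free graph form a $(p,1-p)$-common pair, for some $p$, with a complete bipartite or complete tripartite graph?
\end{ques}

Theorem~\ref{th:Attach} identifies the subgraphs of strongly common graphs, but it does not classify the strongly common graphs themselves. All of our examples contain many $4$-cycles, and the proof depends on them.

\begin{ques}
Is there a non-bipartite strongly common graph of girth at least six, other than an odd cycle with isolated vertices added?
\end{ques}

\end{document}
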